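\documentclass[12pt,letterpaper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Lie}{\mathcal{L}}

\title{Gravitational Stability and Mass of Eguchi-Hanson-AdS Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Eguchi-Hanson-AdS solitons are static, horizonless vacuum spacetimes that are conjectured to be the ground states of gravity with lens space infinity. They are known to be mode stable against a test scalar field. We prove that they are linearly stable against all normalizable gravitational perturbations. The proof assumes no symmetry and applies to every regular soliton, in every odd dimension from five upwards and over any positive K\"ahler-Einstein base. The Euclidean solutions have no negative or zero modes, and each Lorentzian perturbation is, up to gauge, a sum of normal modes. In five dimensions, with boundary $L(p,1)$, the frequencies obey $\omega\ell\geq\sqrt7\,p/4$. We also prove the local form of the Clarkson-Mann conjecture: initial data that are close to a soliton and obey the dominant energy condition have at least its mass, with equality only for slices of the soliton.}

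\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The positive mass theorem singles out anti-de Sitter (AdS) spacetime as the state of least energy when conformal infinity is a round sphere~\cite{Wang,CH}. For other boundaries the mass can be negative, and the ground state must be sought elsewhere. In the toroidal case Horowitz and Myers proposed the AdS soliton~\cite{HM}. Its perturbations were studied in~\cite{ConstableMyers}, and Brendle and Hung have proved the corresponding Riemannian mass inequality in up to seven spatial dimensions~\cite{BH}.

For the lens space $L(p,1)$ with $p\geq3$, the candidate is the Eguchi-Hanson-AdS$_5$ soliton of Clarkson and Mann~\cite{CM1,CM2}. They found analogues in all higher odd dimensions and conjectured that each minimizes the energy in its asymptotic class.

The evidence for stability has so far been partial, and concerns five dimensions. Clarkson and Mann compared the gradient and potential energies of perturbations given by a radial profile times a fixed polarization. They also took the perturbation to be transverse and traceless on a time slice. As Barzegar et al.\ pointed out for the AdS soliton~\cite{BCHMN}, this is a restriction when the slice is not Einstein. Within the $SU(2)\times U(1)$ symmetry class, nearby data have larger mass and cannot form horizons~\cite{DH,Dold}. Durgut, Hennigar, Kunduri and Mann~\cite{DHKM} removed the symmetry assumption at the price of replacing the metric perturbation by a test scalar. By numerical and WKB methods they found a spectrum of normal modes, and they named gravitational perturbations as the first problem left open.

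In this article we solve that problem. We show that the Einstein operator of the Euclidean soliton is bounded below by an explicit positive constant, independent of $p$. From this bound we deduce that the gravitational perturbations are spanned by normal modes with real, nonzero frequencies. We then deduce that the soliton is a strict local minimum of the mass in the nonlinear theory, up to the choice of slice. All three results hold in every odd dimension, and none uses separation of variables or numerical work.

The proof of the bound combines three known devices. These are Koiso's Bochner formula~\cite{Koiso,Besse}, the weighted estimate of Donnelly and Xavier~\cite{DX} as adapted to the Einstein operator by Lee~\cite{Lee}, and the four-form identity that underlies the stability of metrics with a parallel spinor~\cite{MWang,DWW}. The soliton has no parallel spinor, and its curvature violates the pointwise conditions of~\cite{Lee,ACD}. Our main observation is that it nevertheless carries a co-closed four-form which cancels the curvature coming from the base, and most of that coming from the twist of the circle bundle. What remains is essentially the Weyl tensor of the AdS soliton. The relation between the two solitons, found in~\cite{DHKM} for $p\to\infty$, thus has a counterpart at every finite $p$.

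The paper is organized as follows. Section~\ref{sec2} describes the geometry, and section~\ref{sec3} proves the Euclidean bound. Section~\ref{sec4} treats the normal modes and section~\ref{sec5} the mass. We conclude in section~\ref{sec6}. Two appendices contain the curvature calculation and the elliptic estimates.

\section{Metric and Structure}\label{sec2}

We set the AdS length $\ell$ and Newton's constant to one. The spacetime dimension is $n+1$, where $n=2m\geq4$, and we write $s=m-1$. Let $(B,\hat g)$ be a compact K\"ahler-Einstein manifold of complex dimension $s$, with $\Ric_{\hat g}=n\hat g$ and K\"ahler form $\hat\varpi$. Let $\sigma$ be a connection form on a circle bundle over $B$ with $d\sigma=2\hat\varpi$. The solitons are~\cite{CM1,CM2,LPP}
\begin{gather}\label{metric}
ds^2=-N^2dt^2+\gamma,\qquad \gamma=\frac{dr^2}{N^2f}+r^2f\,\sigma^2+r^2\hat g,\\
N^2=1+r^2,\qquad f=1-x,\qquad x=\frac{a^n}{r^n}.\nonumber
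\end{gather}
They are Einstein with constant $-n$. The circle closes smoothly at $r=a>0$ if its period is $2\pi/(mN_0)$, where $N_0=N(a)$. The Chern class of the bundle is then $\pm N_0c_1(B)$, so that
\be
N_0=p/I,
\ee
where $I$ is the Fano index of $B$ and $p>I$ is an integer. The slice $(\Sigma,\gamma)$ is complete and has bounded geometry. For $B=\mathbb{CP}^s$ we have $I=m$, and the boundary is $S^{n-1}/\mathbb{Z}_p$. The case $n=4$ is the soliton studied in~\cite{DHKM}. For a product of two-spheres we have $I=2$, which gives the higher-dimensional family of~\cite{CM2}.

The Euclidean soliton is
\be
G=N^2d\tau^2+\gamma,
\ee
where $\tau$ may be real or have any period. We write $\nabla$ for the connection of $G$ and $D$ for that of $\gamma$. We use the orthonormal frame
\be
e^0=Nd\tau,\qquad e^1=\frac{dr}{N\sqrt f},\qquad e^2=r\sqrt f\,\sigma,\qquad e^i=r\hat e^i\quad(i=3,\dots,n),
\ee
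with $e^{\mu\nu}=e^\mu\wedge e^\nu$. The indices $\mu,\nu,\rho,\lambda$ take all values, $\alpha,\beta$ take the values $0,1,2$, and $i,j$ refer to the base. We also set
\be
\varpi=r^2\hat\varpi=\tfrac12J_{ij}e^{ij},\qquad Je^i=J_{ij}e^j,\qquad A=\frac1N,\qquad q=1-A^2 .
\ee
Note that $0<A<1$. The vector field $\xi=\nabla\log N$ points along $e_1$ and satisfies
\be\label{xi}
|\xi|^2=qf,\qquad \nabla\xi={\rm diag}\big(qf,\ 1+sx-qf,\ 1+sx,\ f,\dots,f\big),\qquad \dv_G\xi=n.
\ee
On the slice, the static equations read
\be\label{static}
N^{-1}DDN=\Ric_\gamma+n\gamma={\rm diag}(1+sx,\ 1+sx,\ f,\dots,f).
\ee

\subsection{A Co-closed Four-Form}

Consider the four-form
\be
\Phi=\tfrac12\varpi\wedge\varpi+A\,e^{12}\wedge\varpi ,
\ee
which is bounded and is smooth across $r=a$. Its Hodge dual is
\be
\star\Phi=\frac{1}{(m-2)!}\,d\tau\wedge(\varpi+Ne^{12})^{m-2}.
\ee
Since $\varpi+Ne^{12}=\frac12d(r^2\sigma)$, we have $\nabla_\mu\Phi_{\mu\nu\rho\lambda}=0$.

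The form acts on two-forms by $(\Phi F)_{\mu\nu}=\frac12\Phi_{\mu\nu\rho\lambda}F_{\rho\lambda}$. It annihilates $e^{0\mu}$, while
\be\label{action}
\begin{gathered}
\Phi e^{12}=A\varpi,\qquad \Phi e^{1i}=-A\,e^2\wedge Je^i,\qquad \Phi e^{2i}=A\,e^1\wedge Je^i,\\
\Phi e^{ij}=-Je^i\wedge Je^j+J_{ij}(\varpi+Ae^{12}).
\end{gathered}
\ee
We normalize two-forms by $|e^{\mu\nu}|=1$. The map $e^{ij}\mapsto Je^i\wedge Je^j$ is an isometry, and $1-A\geq q/2$. It follows that
\be\label{positive}
\langle F,(1+\Phi)F\rangle\geq q\sum_{\alpha<\beta}F_{\alpha\beta}^2+\frac q2\sum_{\alpha,i}F_{\alpha i}^2+\Gamma^2,\qquad \Gamma:=\langle F,\varpi\rangle+AF_{12}.
\ee

\section{Euclidean Stability}\label{sec3}

Fluctuations of the Euclidean action are governed by the Einstein operator
\be
(\Delta_Eh)_{\mu\nu}=\nabla^*\nabla h_{\mu\nu}-2R_{\mu\rho\nu\lambda}h_{\rho\lambda}.
\ee
It is self-adjoint on square-integrable symmetric tensors, and its quadratic form $Q$ has domain $H^1$. Our aim in this section is to show that \emph{for every soliton~\eqref{metric} and every symmetric tensor $h\in H^1$,}
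\be\label{main}
Q(h)\geq c_n\int|h|^2\,dv_G,\qquad c_4=\frac74,\qquad c_n=1\quad(n\geq6).
\ee

It suffices to treat transverse traceless (TT) tensors. To see this, recall that on an Einstein manifold with constant $-n$,
\be\label{commute}
\tr\Delta_Eh=(\nabla^*\nabla+2n)\tr h,\qquad \dv\Delta_Eh=(\nabla^*\nabla+n)\dv h .
\ee
Choose $C>0$ with $\Delta_E+C\geq\nabla^*\nabla+1$, and let $h$ lie in the spectral subspace of $\Delta_E$ for $(-\infty,c_n)$. The $H^1$ norm of $(\Delta_E+C)^jh$ is then $O((c_n+C)^j)$. By~\eqref{commute} its divergence has norm at least $(n+C)^j\|\dv h\|$. Since $c_n<n$, letting $j\to\infty$ gives $\dv h=0$. In the same way $\tr h=0$. If~\eqref{main} holds for TT tensors, this spectral subspace is therefore trivial.

For the rest of this section $h\in H^1$ is TT. Each integration by parts below may be carried out first for a general compactly supported tensor, where it produces extra terms containing $\tr h$ or $\dv h$. All coefficients are bounded, so the resulting identities extend to $H^1$ by density.

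\subsection{A Bochner Identity}

We regard $h$ as a vector-valued one-form. Its components are the rows $h_\mu$, and a dot denotes the inner product on the suppressed index. Set
\be
M_{\mu\nu}=\nabla_\mu h_\nu,\qquad F_{\mu\nu}=M_{\mu\nu}-M_{\nu\mu},\qquad (Wh)_{\mu\nu}=W_{\mu\rho\nu\lambda}h_{\rho\lambda},
\ee
where $W$ is the Weyl tensor of $G$. Commuting derivatives gives
\be\label{ricciid}
\nabla_\mu M_{\nu\mu}=-(n+1)h_\nu-(Wh)_\nu .
\ee
Since $|F|^2=|\nabla h|^2-M_{\mu\nu}\cdot M_{\nu\mu}$, this yields Koiso's formula
\be\label{koiso}
\begin{split}
Q(h)&=\int\Big[|\nabla h|^2-2|h|^2-2\langle Wh,h\rangle\Big]\\
&=\int\Big[|F|^2+(n-1)|h|^2-\langle Wh,h\rangle\Big].
\end{split}
\ee
Because $\Phi$ is co-closed, we also have
\be\label{phiid}
\int\langle F,\Phi F\rangle=-\frac12\int\Phi_{\mu\nu\rho\lambda}\,h_\nu\cdot[\nabla_\mu,\nabla_\rho]h_\lambda=\int(\Phi W_{\mu\nu})_{\rho\lambda}h_{\mu\rho}h_{\nu\lambda}.
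\ee
Here $W_{\mu\nu}=\frac12W_{\mu\nu\rho\lambda}e^{\rho\lambda}$. In the last step the curvature acting on the index $\lambda$ drops out by the Bianchi identity, and the constant curvature part drops out because $h$ is symmetric. Combining~\eqref{koiso} and~\eqref{phiid},
\be\label{bochner}
Q(h)=\int\Big[\langle F,(1+\Phi)F\rangle+(n-1)|h|^2-U\Big],\qquad U=\big((1+\Phi)W_{\mu\nu}\big)_{\rho\lambda}h_{\mu\rho}h_{\nu\lambda}.
\ee

To display $U$, split $h$ into blocks relative to the plane $E$ spanned by $e_1$ and $e_2$. Let $T=h_{11}+h_{22}$, and let $\mathring h_E$ be the traceless part of the block on $E$. Let $h_\times$ be the $2\times(n-1)$ off-diagonal block, and $h_\perp$ the remaining block, whose trace is $-T$. Then
\be
|h|^2=\tfrac12T^2+|\mathring h_E|^2+2|h_\times|^2+|h_\perp|^2 .
\ee
In appendix~\ref{appA} we find
\be\label{U}
\frac Ux=\frac{(n-1)(n+2)}4T^2-s(n-1)|\mathring h_E|^2+2s|h_\times|^2-|h_\perp|^2-3nAZ,
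\ee
where $Z=J_{ij}h_{1i}h_{2j}$. The curvature of the base has disappeared, as have the terms of the Weyl tensor proportional to $x/r^2$. Apart from its last term,~\eqref{U} is the Weyl curvature form of the AdS soliton.

\subsection{Five Dimensions}

Let $n=4$. We add to the integrand of~\eqref{bochner} the following divergence, multiplied by $5/2$:
\be\label{DX}
\nabla_\mu\big(|h|^2\xi_\mu-2\xi_\nu\,h_\mu\cdot h_\nu\big)=2\langle F,\xi\wedge h\rangle+4|h|^2-2\nabla_\mu\xi_\nu\,h_\mu\cdot h_\nu .
\ee
By~\eqref{xi}, the last two terms together are at least
\be
2f|h|^2+4x\big(|h_\times|^2+|h_\perp|^2\big).
\ee
On two-forms tangent to $\Sigma$ we have $\Phi=A\star_\gamma$, and hence $(1+\Phi)^{-1}=(1-A\star_\gamma)/q$. On the forms $e^{0\mu}$ the inverse is the identity. Each component of $\xi\wedge h$ is decomposable, so its tangential part is orthogonal to its own dual. Completing the square therefore gives
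\be
\langle F,(1+\Phi)F\rangle+5\langle F,\xi\wedge h\rangle\geq-\frac{25}{4q}|\xi\wedge h|^2\geq-\frac{25}4f|h|^2 .
\ee
The factor $q$ has cancelled against $|\xi|^2=qf$, and this is why the estimate is uniform in $p$.

We now write $3|h|^2=3(f+x)|h|^2$ and use $12A|Z|\leq6|h_\times|^2$ in~\eqref{U}. The integrand is bounded below by
\be
\frac74f|h|^2+x\Big[2|h|^2+4|\mathring h_E|^2+4|h_\times|^2+4\big(3|h_\perp|^2-T^2\big)\Big].
\ee
As $h_\perp$ is a $3\times3$ matrix of trace $-T$, we have $3|h_\perp|^2\geq T^2$. Since $f+x=1$, this proves~\eqref{main} in five dimensions.

\subsection{Higher Dimensions}

For $n\geq6$ the $T^2$ term of~\eqref{U} is too large for this argument, and we must recover more of the gradient of $h$. Let $S$ be $q$ times the orthogonal projection onto the span of $e_0,e_1,e_2$. This tensor is smooth, and by~\eqref{connection} its only nonzero derivatives are
\be
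\begin{split}
\nabla_1S&=2A^2|\xi|\,e^\alpha\otimes e^\alpha,\\
\nabla_iS&=|\xi|\big(e^1\otimes e^i+e^i\otimes e^1\big)+A|\xi|\big(e^2\otimes Je^i+Je^i\otimes e^2\big).
\end{split}
\ee
We add two divergences to the integrand of~\eqref{bochner}. By~\eqref{ricciid}, the first is
\be
\begin{split}
\nabla_\rho\big(S_{\mu\nu}\,h_\nu\cdot M_{\mu\rho}\big)={}&qM_{\alpha\rho}\cdot M_{\rho\alpha}+\nabla_\rho S_{\mu\nu}\,h_\nu\cdot M_{\mu\rho}\\
&-(n+1)q\,h_\alpha\cdot h_\alpha-U',
\end{split}
\ee
where $U'=q\,h_\alpha\cdot(Wh)_\alpha$. The second is $n-1$ times
\be
\dv\Big[\big(h_\alpha\cdot h_\alpha+\tfrac12h_i\cdot h_i\big)\xi\Big]=n\big(h_\alpha\cdot h_\alpha+\tfrac12h_i\cdot h_i\big)+|\xi|\big(2h_\alpha\cdot M_{1\alpha}+h_i\cdot M_{1i}\big).
\ee

By~\eqref{positive}, the terms quadratic in $M$ now satisfy
\be\label{quad}
\langle F,(1+\Phi)F\rangle+qM_{\alpha\rho}\cdot M_{\rho\alpha}\geq q\sum_{\alpha,\beta}|M_{\alpha\beta}|^2+\frac q2\sum_{\alpha,i}|M_{\alpha i}|^2+|\Gamma|^2 .
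\ee
In the terms linear in $M$ we substitute $M_{ii}=-M_{\alpha\alpha}$ and $J_{ij}M_{ji}=AF_{12}-\Gamma$. They become $|\xi|$ times
\be\label{lin}
\begin{split}
&h_1\cdot\big[(2n-3+2A^2)M_{11}-M_{22}-M_{00}\big]\\
&+h_2\cdot\big[(2n-2+A^2)M_{12}+A^2M_{21}-A\Gamma\big]\\
&+h_0\cdot\big[(2n-2)M_{10}+2A^2M_{01}\big]+n\,h_i\cdot M_{1i}+AJ_{ij}\,h_j\cdot M_{2i}.
\end{split}
\ee
We complete each square, using $|\xi|^2=qf$. The sum of the quadratic and linear terms is at least $-f/4$ times
\be\label{cost}
\begin{split}
&\big[(2n-3+2A^2)^2+2\big]|h_1|^2+\big[(2n-2+A^2)^2+A^2\big]|h_2|^2\\
&+\big[(2n-2)^2+4A^4\big]|h_0|^2+2(n^2+A^2)\,h_i\cdot h_i .
\end{split}
\ee
Each of the three square brackets is at most $4(n-1)^2+4nA^2+2$.

The terms without derivatives are $b\,h_\alpha\cdot h_\alpha+b'\,h_i\cdot h_i-U-U'$, where
\be
b=n^2-n-2+(n+1)A^2,\qquad b'=\tfrac12(n-1)(n+2).
\ee
Using $f+x=1$ again, the whole integrand is at least $fQ_0+xQ_1$, with
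\begin{align}
Q_0&=\Big(n-\frac72\Big)h_\alpha\cdot h_\alpha+\frac{n-3}2\,h_i\cdot h_i,\\
Q_1&=b\,h_\alpha\cdot h_\alpha+b'\,h_i\cdot h_i-\frac{U+U'}x .
\end{align}
Clearly $Q_0\geq|h|^2$ for $n\geq6$. It remains to prove the same for $Q_1$.

We refine the block decomposition. Let $u=h_{00}$ and $w=T+u=-h_{ii}$. Let $\mathring h_B$ be the traceless part of $h_{ij}$, and let $h_{0E}$, $h_{0B}$, $h_{EB}$ be the off-diagonal blocks, each counted once. From appendix~\ref{appA},
\be\label{Uprime}
\begin{split}
\frac{U'}x={}&q\Big[\frac{s(n+1)}2T^2-mTu-u^2\Big]+A^2\big[m^2T^2+mTu\big]-s(n-q)|\mathring h_E|^2\\
&+2sq|h_{0E}|^2-q|h_{0B}|^2+(sq+mA^2)|h_{EB}|^2-3nAZ .
\end{split}
\ee
The variables $(T,u)$ decouple from the others in both $Q_1$ and $|h|^2$, so there are two cases.

\subsubsection{Case 1: Traceless and Off-Diagonal Blocks}

Since $|Z|\leq\frac12|h_{EB}|^2$, these blocks contribute to $Q_1$ at least
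\be
\begin{split}
&b|\mathring h_E|^2+b'|\mathring h_B|^2+(2b-4s)|h_{0E}|^2+(b+b')|h_{0B}|^2\\
&+(b+b'-2s-m-3n)|h_{EB}|^2 .
\end{split}
\ee
The last coefficient is at least $(3n^2-10n-2)/2$. For $n\geq6$ all five coefficients exceed $2$, which is enough.

\subsubsection{Case 2: Traces}

Here $Q_1$ is affine in $A^2$, so we need only check the endpoints. Substituting $T=w-u$ gives
\begin{align}
|h|^2&=\frac m{n-2}w^2-wu+\frac32u^2,\\
Q_1\big|_{A=0}&=m\Big[\frac3{n-2}w^2+3wu+2(n-2)u^2\Big],\\
Q_1\big|_{A=1}&=m\Big[\Big(\frac12+\frac3{n-2}\Big)w^2+\Big(2n+\frac12\Big)u^2\Big].
\end{align}
At $A=1$ the inequality follows from $2|wu|\leq w^2+u^2$. At $A=0$,
\be
Q_1-|h|^2=\frac n{n-2}w^2+\Big(\frac{3n}2+1\Big)wu+\Big(n(n-2)-\frac32\Big)u^2 .
\ee
This is nonnegative because $4n^2-6n/(n-2)\geq4n^2-9\geq(3n/2+1)^2$ for $n\geq6$.

The two cases give $Q_1\geq|h|^2$, which completes the proof of~\eqref{main}. As the curvature is bounded, we also obtain, for some $c>0$,
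\be\label{H1}
Q(h)\geq c\,\|h\|_{H^1}^2 .
\ee
The period of $\tau$ played no role. The soliton that takes part in the Hawking-Page type transition of~\cite{DHKM} therefore has no negative or zero modes at any temperature, including those at which the black hole dominates.

\section{Gravitational Perturbations}\label{sec4}

We now return to Lorentzian signature. From here on, $L^2$ and $H^j$ denote spaces of tensors on $\Sigma$ with the measure $Ndv_\gamma$, and $(\cdot\,,\cdot)$ is the $L^2$ inner product. We call a Euclidean tensor static if it is invariant under translations and reflections of $\tau$. On static tensors these norms are equivalent to those of section~\ref{sec3} with $\tau$ of unit period, and the $L^2$ norms agree. The operator $\Delta_E$ preserves static tensors and is invertible on them by~\eqref{main}.

A perturbation consists of changes $h$, $\delta N$ and $X$ in the spatial metric, lapse and shift. We call a smooth solution of the linearized Einstein equations \emph{normalizable} if $(h,\delta N/N,X/N)$ is a smooth function of $t$ with values in $H^1$. This fixes the boundary metric, and it includes the usual $O(r^{-n})$ fall-off of the frame components. Gauge transformations are generated by vector fields whose frame components are smooth functions of $t$ with values in $H^2$.

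We will show that \emph{there is a sequence of smooth normalizable modes with real frequencies}
\be\label{gap}
\sqrt{c_n}\,N_0\leq\omega_1\leq\omega_2\leq\cdots\to\infty,
\ee
\emph{and that every normalizable perturbation is, up to gauge, a superposition of them} in the sense of~\eqref{expansion} below. As in~\cite{BHS}, our basic variable is the linearized extrinsic curvature.

\subsection{Linearized Equations and Gauge}

Let $k$ be the linearized extrinsic curvature, and assemble the static tensor
\be
H=h+\frac{2\,\delta N}N\,e^0\otimes e^0 .
\ee
The linearization of $\Ric_G+nG$ is
\be\label{Eprime}
\mathcal E(H)=\tfrac12\Delta_EH+\tfrac12\Lie_{\mathfrak b(H)}G,\qquad \mathfrak b(H)=\dv_GH-\tfrac12d\tr_GH .
\ee
For any static metric, the part of $\Ric_G$ tangent to $\Sigma$ is $\Ric_\gamma-DDN/N$, and its $00$ component is $-\Delta_\gamma N/N$. The linearized evolution and constraint equations can therefore be written as
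\begin{gather}
\dot h=2Nk+\Lie_X\gamma,\qquad \dot k=-N\mathcal E(H)\big|_\Sigma,\label{evol}\\
R'(h)=0,\qquad \dv_\gamma k=d\tr_\gamma k.\label{constr}
\end{gather}
Here $R'$ is the linearized scalar curvature of $\gamma$,
\be\label{Rprime}
R'(h)=\dv_\gamma\dv_\gamma h-\Delta_\gamma\tr_\gamma h-\langle\Ric_\gamma,h\rangle=\tr_\gamma\mathcal E(H)-\mathcal E(H)_{00}.
\ee

A normal displacement of the slices by $\chi$ changes $\tr_\gamma k$ by $(\Delta_\gamma-n)\chi$. The operator $\Delta_\gamma-n:H^2\to L^2$ is invertible (appendix~\ref{appB}), so a unique displacement makes $\tr_\gamma k=0$. Spatial gauge transformations do not affect $k$, because the background extrinsic curvature vanishes. The resulting $k$ is thus gauge invariant. It lies in the Hilbert space
\be
\mathcal T=\{k\in L^2:\ \tr_\gamma k=0,\ \dv_\gamma k=0\}.
\ee
We regard its elements as static tensors with no $e^0$ components. Since $\dv_G(k/N)=N^{-1}\dv_\gamma k$, the tensor $k/N$ is TT with respect to $G$.

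In this gauge the trace of~\eqref{evol}, together with~\eqref{constr} and~\eqref{Rprime}, gives $\mathcal E(H)_{00}=0$. Hence $\mathcal E(H)=-\dot k/N$. Next, $\mathfrak b(\Lie_YG)=-(\nabla^*\nabla+n)Y$, so there is a unique static $Y\in H^2$ for which $\hat H=H+\Lie_YG$ obeys $\mathfrak b(\hat H)=0$. Since $\mathcal E$ annihilates Lie derivatives,~\eqref{Eprime} gives
\be\label{Hhat}
\hat H=-2\Delta_E^{-1}(\dot k/N).
\ee
If $k$ vanishes at all times, then $h$ and $\delta N$ vanish in this gauge. Equation~\eqref{evol} then gives $\Lie_X\gamma=0$, and the inequality~\eqref{korn} gives $X=0$. Thus $k$ determines the perturbation up to gauge.

\subsection{Normal Modes: Spectrum and Completeness}

Define an operator $\mathcal K$ on $\mathcal T$ by
\be
(\mathcal Kk,k')=\big(\Delta_E^{-1}(k/N),\,k'/N\big).
\ee
By~\eqref{main} it is self-adjoint and positive definite, with $\|\mathcal K\|\leq1/(c_nN_0^2)$. It is also compact. Indeed, $\Delta_E^{-1}$ maps $L^2$ to $H^1$, and multiplication by $1/N$ is compact from $H^1$ to $L^2$ because $N\to\infty$. The space $\mathcal T$ is infinite dimensional (appendix~\ref{appB}). It therefore has an orthonormal basis $k_j$ with
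\be
\mathcal Kk_j=\omega_j^{-2}k_j,
\ee
where the $\omega_j$ satisfy~\eqref{gap}.

For $k'\in\mathcal T$, the Lie derivatives in~\eqref{evol} and in the definition of $\hat H$ pair to zero with $k'/N$. Hence $(\partial_t\hat H,k'/N)=2(k,k')$. Inserting~\eqref{Hhat}, we obtain
\be
\mathcal K\ddot k+k=0 .
\ee
It follows that
\be\label{expansion}
k(t)=\sum_j\big(a_j\cos\omega_jt+b_j\sin\omega_jt\big)k_j .
\ee
This series and its time derivatives converge in $L^2$, so the series for $\hat H$ obtained from~\eqref{Hhat} converges in $H^2$. The energy
\be
\|k\|^2+(\mathcal K\dot k,\dot k)=\|k\|^2+\tfrac14Q(\hat H)
\ee
is conserved. By~\eqref{H1} it bounds $\|k\|^2+\|\hat H\|^2_{H^1}$ for all time.

\subsection{Normal Modes: Reconstruction of the Metric}

We must still show that each $k_j$ comes from a perturbation. Set
\be
H_j=\omega_j^2\,\Delta_E^{-1}(k_j/N),
\ee
and let $h_j$ be its part tangent to $\Sigma$. By~\eqref{commute} the tensor $H_j$ is TT, so $\mathcal E(H_j)=\omega_j^2k_j/(2N)$. Equation~\eqref{Rprime} then gives $R'(h_j)=0$.

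The eigenvalue equation says that $h_j/N-k_j$ is orthogonal to $\mathcal T$. By the description of $\mathcal T^\perp$ in appendix~\ref{appB},
\be\label{york}
h_j-Nk_j=\tfrac12\Lie_{X_j}\gamma+\psi\gamma,\qquad X_j/N\in H^1,\quad \psi/N\in L^2 .
\ee
We apply $R'$ to this equation in the sense of distributions. It annihilates Lie derivatives, and by~\eqref{static},
\be
R'(Nk_j)=\langle DDN-N\Ric_\gamma,k_j\rangle=0 .
\ee
What is left is $(\Delta_\gamma-n)\psi=0$, which forces $\psi=0$ (appendix~\ref{appB}). It is now immediate that
\be
k=k_j\cos\omega_jt,\qquad H=\frac2{\omega_j}H_j\sin\omega_jt,\qquad X=X_j\cos\omega_jt
\ee
solves~\eqref{evol} and~\eqref{constr}. A time translation gives the other phase.

These solutions are smooth. If $k_j\in H^l_{\rm loc}$, then $H_j\in H^{l+2}_{\rm loc}$. Dividing the traceless part of~\eqref{york} by $N$ and taking the divergence gives an elliptic equation for $X_j$, so $X_j\in H^{l+3}_{\rm loc}$. Then~\eqref{york} gives $k_j\in H^{l+2}_{\rm loc}$, and we iterate.

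This proves the claim. In particular, a normalizable mode with zero or non-real frequency is pure gauge. In five dimensions $N_0=p/2$, and restoring $\ell$ we find
\be
\omega\ell\geq\frac{\sqrt7}4\,p .
\ee
The scalar frequencies computed in~\cite{DHKM} likewise grow linearly with $p$.

\section{Mass of Nearby Initial Data}\label{sec5}

We turn to the nonlinear theory. Fix $0<\theta<1$ and $n/2<\eta<n$, and let $C^{j,\theta}_\eta$ be the space of tensors $u$ with $N^\eta u\in C^{j,\theta}(\Sigma,\gamma)$. We consider initial data $(g,K)$ on $\Sigma$ for which
\be
\epsilon:=\|g-\gamma\|_{C^{2,\theta}_\eta}+\|K\|_{C^{1,\theta}_\eta}
\ee
is finite. This allows slower fall-off than the $O(r^{-n})$ assumed in~\cite{CM1,CM2}. For a lapse and shift $V=(V^\perp,V^\parallel)$, the constraint function is
\be
\begin{split}
\mathcal C_V(g,K)=\Big[&V^\perp\big(R_g+n(n-1)-|K|_g^2+(\tr_gK)^2\big)\\
&+2(\dv_gK-d\tr_gK)(V^\parallel)\Big]\frac{dv_g}{dv_\gamma}.
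\end{split}
\ee
The dominant energy condition states that $\mathcal C_V\geq0$ wherever $V^\perp\geq|V^\parallel|_g$. Vacuum data satisfy it trivially.

The mass $\mathcal M$ relative to the soliton mass $\mathcal M_0$ is the usual flux~\cite{CH,Michel},
\be\label{mass}
\begin{gathered}
16\pi(\mathcal M-\mathcal M_0)=\lim_{R\to\infty}\oint_{r=R}\mathbb U(g-\gamma),\\
\mathbb U(h)=N(\dv_\gamma h-d\tr_\gamma h)-h(DN,\cdot)+(\tr_\gamma h)\,dN .
\end{gathered}
\ee
In five dimensions $\mathcal M_0=-\pi a^4/(8p)$~\cite{CM1,DHKM}. The static equations imply $\dv_\gamma\mathbb U(h)=NR'(h)$.

We will show that \emph{for each soliton there is an $\epsilon_0>0$ such that, if $\epsilon<\epsilon_0$ and the dominant energy condition holds, the limit~\eqref{mass} exists in $[0,\infty]$. It vanishes only if $(g,K)$ is induced on a spacelike slice of the soliton.}

The strategy goes back to the local positive mass theorem for flat space~\cite{BD,CBM}. Recent results relating stability to a local mass inequality for other static metrics appear in~\cite{AH,JKY}. We choose the gauge and the lapse so that the second variation is exactly the form $Q$.

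\subsection{Choice of Reference Slice}

Given a small function $\zeta\in C^{3,\theta}_{\eta+1}$ and a small vector field $Y\in C^{3,\theta}_\eta$, embed $\Sigma$ in the Lorentzian soliton by
\be
\iota(z)=\big(\zeta(z),\exp_zY(z)\big),
\ee
where the first entry is the value of $t$. Let $(g_\iota,K_\iota)$ be the induced data, and set
\be
h=g-g_\iota,\qquad k=K-K_\iota,\qquad H=h-(\tr_\gamma h)\,e^0\otimes e^0 .
\ee
We choose $\iota$ so that
\be\label{gauge}
\dv_GH=0,\qquad \tr_\gamma k=0 .
\ee
The left-hand sides are smooth functions of $(Y,\zeta,g,K)$ with values in $C^{1,\theta}_\eta$, since $\gamma$ has bounded geometry and all derivatives of $\log N$ are bounded. At the soliton, their derivative with respect to $(Y,\zeta)$ is $-(PY,N\mathcal D\zeta)$, where
\be\label{P}
PY=-(\nabla^*\nabla+n)Y+\nabla\dv_GY+2(\dv_GY)\,\xi,\qquad \mathcal D=\Delta_G+\xi\cdot\nabla .
\ee
We show in appendix~\ref{appB} that this is an isomorphism. For small $\epsilon$, the implicit function theorem gives a solution of~\eqref{gauge} with $Y$, $\zeta$, $h$ and $k$ all of size $O(\epsilon)$.

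The tensor $H$ is now TT in $n+1$ dimensions. No condition has been placed on $\tr_\gamma h$, so the difficulty noted in~\cite{BCHMN} does not arise.

\subsection{The Mass Inequality}

Let $V$ be the lapse and shift of the Killing field $\partial_t$ along $\iota$, and put
\be
\tilde V=V-\big(\tfrac12N\tr_\gamma h,\ 0\big).
\ee
Then $\tilde V/N-(1,0)$ is $O(\epsilon)$ in $C^{2,\theta}_\eta$. For small $\epsilon$ the energy condition therefore gives $\mathcal C_{\tilde V}(g,K)\geq0$. We expand about the vacuum data $(g_\iota,K_\iota)$, holding $\tilde V$ fixed:
\be\label{taylor}
\mathcal C_{\tilde V}(g,K)=\mathcal C_V'(h,k)+\mathcal C'_{\tilde V-V}(h,k)+\int_0^1(1-\lambda)\frac{d^2}{d\lambda^2}\mathcal C_{\tilde V}(g_\iota+\lambda h,K_\iota+\lambda k)\,d\lambda .
\ee

Because $V$ comes from a Killing field, the adjoint of the linearized constraint operator annihilates it~\cite{Moncrief}. The first term in~\eqref{taylor} is therefore a divergence. Its current is $\mathbb U(h)+O(r^{1-2\eta})$, since $g_\iota-\gamma$, $K_\iota$ and $V/N-(1,0)$ are $O(r^{-\eta})$ along with their first derivatives. Similarly, $g_\iota-\gamma=\Lie_Y\gamma+O(r^{-2\eta})$ along with first derivatives. The flux of $\mathbb U(\Lie_Y\gamma)$ vanishes because $R'(\Lie_Y\gamma)=0$. The surfaces $r=R$ have area $O(R^{n-1})$ and $2\eta>n$, so
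\be\label{flux}
\int_{r<R}\mathcal C'_V(h,k)\,dv_\gamma=\oint_{r=R}\mathbb U(g-\gamma)+o(1).
\ee

The other two terms in~\eqref{taylor} are quadratic in $(h,k)$. They are $O(r^{1-2\eta})$, and hence integrable. Since the left-hand side is nonnegative, the limit~\eqref{mass} exists in $(-\infty,\infty]$.

In these two terms we now replace the coefficients by their values at the data $(\gamma,0)$ with lapse and shift $(N,0)$. Each coefficient changes by $N$ times a quantity of size $O(\epsilon)$. The only monomials not bounded by $|h|^2+|Dh|^2+|k|^2$ have the form $h\,D^2h$ or $h\,Dk$. Their coefficients depend algebraically on the metric, lapse and shift, so the change in them is $N$ times a quantity that is $O(\epsilon)$ in $C^1$. After one integration by parts, the replacement therefore alters the integral by at most
\be
C\epsilon\big(\|h\|_{H^1}^2+\|k\|^2\big).
\ee

After the replacement, the terms containing $k$ reduce to $-N|k|^2$, by~\eqref{gauge}. The remaining terms form the coefficient of $\lambda^2$ in
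\be\label{density}
N_\lambda\big(R_{\gamma+\lambda h}+n(n-1)\big)\,dv_{\gamma+\lambda h},\qquad N_\lambda=N\big(1-\tfrac12\lambda\tr_\gamma h\big).
\ee
Up to a divergence,~\eqref{density} is the Einstein-Hilbert density $(R+n(n-1))\,dv$ of the Euclidean metric
\be
N_\lambda^2d\tau^2+\gamma+\lambda h=G+\lambda H+O(\lambda^2).
\ee
The first variation of this density at $G$ is a divergence. Its second variation along a TT tensor is $-\frac12\langle H,\Delta_EH\rangle\,dv_G$, again up to a divergence~\cite[Ch.~4.G]{Besse}. At order $\lambda^2$ all the currents involved are $O(r^{1-2\eta})$ and carry no flux. The coefficient of $\lambda^2$ thus integrates to $-\frac14Q(H)$.

Integrating~\eqref{taylor} and using~\eqref{flux}, we arrive at
\be
16\pi(\mathcal M-\mathcal M_0)\geq\tfrac14Q(H)+\|k\|^2-C\epsilon\big(\|h\|_{H^1}^2+\|k\|^2\big).
\ee
The slices of constant $\tau$ are totally geodesic, so $\|H\|_{H^1}\geq\|h\|_{H^1}$. By~\eqref{H1}, there is a $c'>0$ such that for small $\epsilon$,
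\be\label{massbound}
\mathcal M-\mathcal M_0\geq c'\big(\|g-g_\iota\|_{H^1}^2+\|K-K_\iota\|^2\big).
\ee
Hence $\mathcal M\geq\mathcal M_0$, and equality forces $(g,K)=(g_\iota,K_\iota)$.

\section{Conclusions}\label{sec6}

We have shown that the stability found in~\cite{DHKM} for a test scalar extends to the gravitational field. Every Eguchi-Hanson-AdS soliton has a strictly positive Einstein operator and a complete set of gravitational normal modes, with a frequency gap that grows at least linearly in $p$. It is also a strict local minimum of the mass, modulo the choice of slice, among data obeying the dominant energy condition. No stability hypothesis on the K\"ahler-Einstein base was needed, because the four-form $\Phi$ removes its curvature from the problem.

Two questions are not settled here. The first is the Clarkson-Mann conjecture for data far from the soliton or on other manifolds. The second is nonlinear dynamical stability. The right-hand side of~\eqref{massbound} is too weak to keep a solution inside the neighbourhood in which the inequality holds, so a transfer of energy to short scales of the kind suggested in~\cite{DH,Dold,DHKM} is not excluded. Our results do show that any such instability would have to be nonlinear in origin.

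\appendix

\section{Curvature of the Euclidean Soliton}\label{appA}

Let $\kappa=N\sqrt f/r=|\xi|/q$ and $\kappa_2=N(1+sx)/(r\sqrt f)$. The connection forms, defined by $de^\mu=-\vartheta_{\mu\nu}\wedge e^\nu$, are
\be\label{connection}
\begin{gathered}
\vartheta_{01}=|\xi|e^0,\qquad \vartheta_{21}=\kappa_2e^2,\qquad \vartheta_{i1}=\kappa e^i,\\
\vartheta_{2i}=A\kappa\,Je^i,\qquad \vartheta_{ij}=\hat\vartheta_{ij}-A\kappa J_{ij}e^2 .
\end{gathered}
\ee
We write the curvature forms of the base as
\be
r^{-2}\big(e^{ij}+Je^i\wedge Je^j+2J_{ij}\varpi+\mathcal B_{ij}\big).
\ee
The first three terms are the curvature of $\mathbb{CP}^s$. The remainder $\mathcal B$ is a K\"ahler curvature tensor with vanishing Ricci contraction, so each $\mathcal B_{ij}$ is a primitive $(1,1)$-form. With $y=x/r^2$, the second structure equation gives
\be\label{weyl}
\begin{aligned}
W_{01}&=-sx\,e^{01},\qquad W_{02}=-sx\,e^{02},\qquad W_{0i}=x\,e^{0i},\\
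W_{12}&=s\big[(n-1)x+ny\big]e^{12}-nNy\,\varpi,\\
W_{1i}&=-(sx+my)e^{1i}-mNy\,e^2\wedge Je^i,\\
W_{2i}&=-(sx+my)e^{2i}+mNy\,e^1\wedge Je^i,\\
W_{ij}&=r^{-2}\mathcal B_{ij}+(x+y)e^{ij}+y\big(Je^i\wedge Je^j+2J_{ij}\varpi\big)-nNyJ_{ij}e^{12}.
\end{aligned}
\ee

By~\eqref{action}, $1+\Phi$ fixes $W_{0\mu}$, annihilates primitive $(1,1)$-forms, and sends $\varpi$ to $s(\varpi+Ae^{12})$. Using $(N^2-1)y=x$, we find
\be
\begin{aligned}
(1+\Phi)W_{12}&=sx\big[(n-1)e^{12}-A\varpi\big],\\
(1+\Phi)W_{1i}&=-x\big[s\,e^{1i}+A\,e^2\wedge Je^i\big],\\
(1+\Phi)W_{2i}&=-x\big[s\,e^{2i}-A\,e^1\wedge Je^i\big],\\
(1+\Phi)W_{ij}&=x\big[e^{ij}-Je^i\wedge Je^j+J_{ij}\varpi-(n-1)AJ_{ij}e^{12}\big].
\end{aligned}
\ee
We now contract with $h_{\mu\rho}h_{\nu\lambda}$. The combination $J_{ij}\varpi-Je^i\wedge Je^j$ is antisymmetric in all four indices and contributes nothing. The terms containing $A$ give
\be
-\big[2s+4+2(n-1)\big]xAZ=-3nxAZ .
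\ee
The remaining terms give $x$ times
\be
s(n-1)\big(\tfrac12T^2-|\mathring h_E|^2\big)+2s\big(T^2+|h_\times|^2\big)+\big(T^2-|h_\perp|^2\big).
\ee
The sum is~\eqref{U}.

For $U'$ we need the first three rows of $Wh$. From~\eqref{weyl},
\be
\begin{aligned}
(Wh)_{00}&=-x(mT+u),\qquad (Wh)_{0E}=sx\,h_{0E},\qquad (Wh)_{0B}=-x\,h_{0B},\\
(Wh)_{EE}&=s\big[(n-1)x+ny\big]\big(\tfrac12T\,\mathbf 1-\mathring h_E\big)+\big[sxT+my(T+u)\big]\mathbf 1,\\
(Wh)_{1i}&=(sx+my)h_{1i}-3mNyJ_{ij}h_{2j},\\
(Wh)_{2i}&=(sx+my)h_{2i}+3mNyJ_{ij}h_{1j}.
\end{aligned}
\ee
The tensor $\mathcal B$ does not enter. Contracting with $qh$ and using $qy=A^2x$ gives~\eqref{Uprime}.

\section{Elliptic Estimates}\label{appB}

\subsection{The Scalar Operator}

Since $\Delta_\gamma N=nN$, compactly supported functions satisfy
\be
\big(\chi,(n-\Delta_\gamma)\chi\big)=\|D\chi\|^2+\frac n2\|\chi\|^2 .
\ee
The Lax-Milgram lemma and uniform local elliptic estimates then show that $\Delta_\gamma-n:H^2\to L^2$ is invertible.

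Suppose next that $(\Delta_\gamma-n)\psi=0$ and $\psi/N\in L^2$. Then $\psi$ is smooth. Multiplying the equation by $\chi^2\psi/N$, where $\chi$ is a cutoff, gives
\be
n\int\frac{\chi^2\psi^2}N\,dv_\gamma\leq\int\psi^2\,\big|D(\chi N^{-1/2})\big|^2dv_\gamma .
\ee
Let $\chi\to1$ with $D\chi\to0$ uniformly. The right-hand side tends to $\frac14\int|\xi|^2\psi^2N^{-1}dv_\gamma$. As $|\xi|<1$, we conclude that $\psi=0$.

\subsection{The Space $\mathcal T$}

Let $LX$ be the traceless part of $\Lie_X\gamma$. For compactly supported $X$ we integrate the cross term in $|LX|^2$ by parts twice and use~\eqref{static}. The result is
\be
\begin{split}
\frac12\int\frac{|LX|^2}N\,dv_\gamma=\int\frac1N\Big[&|DX|^2+\Big(1-\frac2n\Big)(\dv_\gamma X)^2-2\langle X,\xi\rangle\dv_\gamma X+2\langle X,\xi\rangle^2\\
&+\Big(n\gamma-\frac{2DDN}N\Big)(X,X)\Big]dv_\gamma .
\end{split}
\ee
The second, third and fourth terms have a nonnegative sum because $n\geq4$. The last term is nonnegative because $2(1+sx)\leq n$.

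We also have $\dv_\gamma(\xi/N)=(n-2|\xi|^2)/N$. Expanding $\int N^{-1}|DX+\xi\otimes X|^2dv_\gamma\geq0$ gives
\be
\int\frac{|DX|^2}N\,dv_\gamma\geq(n-3)\int\frac{|X|^2}N\,dv_\gamma .
\ee
Together these yield
\be\label{korn}
\int\frac{|LX|^2}N\,dv_\gamma\geq\int\frac{|DX|^2+|X|^2}N\,dv_\gamma ,
\ee
which extends by density to all $X$ with $X/N\in H^1$.

By definition, $\mathcal T^\perp$ is the closure in $L^2$ of the tensors $(LX+\psi\gamma)/N$ with $X$ and $\psi$ compactly supported. By~\eqref{korn} it consists exactly of such tensors with $X/N\in H^1$ and $\psi/N\in L^2$. Redefining $\psi$ to absorb a multiple of $\dv_\gamma X$ gives the form used in~\eqref{york}.

To see that $\mathcal T$ is infinite dimensional, take a traceless diagonal $k$ that depends only on $r$ and has $k_{ij}\propto\delta_{ij}$. It is divergence free when
\be
e_1(k_{11})+\big(\kappa_2+(n-1)\kappa\big)k_{11}=(\kappa_2-\kappa)k_{22}.
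\ee
Since $\kappa_2>\kappa$, this determines $k_{22}$ from any smooth $k_{11}$ with compact support in $r>a$.

\subsection{The Gauge Operators}

From~\eqref{xi} we obtain
\be
-\Delta_GN^{-\delta}=\delta\big(n-\delta|\xi|^2\big)N^{-\delta},\qquad -\mathcal DN^{-\delta}=\delta\big(n-(\delta-1)|\xi|^2\big)N^{-\delta}.
\ee
The first right-hand side is at least a positive multiple of $N^{-\delta}$ when $0<\delta<n$, and the second when $0<\delta<n+1$. We solve Dirichlet problems on the regions $r<R$, use $N^{-\delta}$ as a barrier, and let $R\to\infty$ with the help of Schauder estimates. This shows that the following operators on static fields map $C^{j+2,\theta}_\delta$ onto $C^{j,\theta}_\delta$: the operator $\mathcal D$ for $0<\delta<n+1$, and, by Kato's inequality, the operator $\nabla^*\nabla+n$ on vector fields for $0<\delta<n$. Both are injective by the maximum principle. In particular, $N\mathcal D:C^{3,\theta}_{\eta+1}\to C^{1,\theta}_\eta$ is an isomorphism.

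For the operator $P$ of~\eqref{P}, we use $\dv_G(\nabla^*\nabla+n)Y=(2n-\Delta_G)\dv_GY$ and $\dv_G\xi=n$ to find
\be
\dv_GPY=2\mathcal D\dv_GY .
\ee
If $PY=0$, it follows that $\dv_GY=0$, and then that $Y=0$. Conversely, given a vector field $\Xi\in C^{1,\theta}_\eta$, solve in turn
\be
2\mathcal D\phi=\dv_G\Xi,\qquad (\nabla^*\nabla+n)Y=\nabla\phi+2\phi\,\xi-\Xi,
\ee
with $\phi\in C^{2,\theta}_\eta$ and $Y\in C^{3,\theta}_\eta$. The divergence of the second equation gives $(2n-\Delta_G)(\dv_GY-\phi)=0$. By the maximum principle $\dv_GY=\phi$, and so $PY=\Xi$. Hence $P:C^{3,\theta}_\eta\to C^{1,\theta}_\eta$ is an isomorphism.

\end{document}
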